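\documentclass[aps,pra,floatfix,10pt,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\newcommand{\Nph}{N_{\rm ph}}

\begin{document}
\title{Twin-belt superconducting quantum computer with optimal qubit count and logarithmic routing cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Globally driven processors save control lines at the price of auxiliary qubits and of pulses spent on moving data. The most compact known design based on the ZZ blockade, a conveyor belt, uses $2N+1$ physical qubits for $N$ computational qubits, and its transport cost per gate grows linearly with $N$. Here both overheads are brought to their asymptotic limits. Our processor is a single loop with always-on ZZ interactions and two global lines, whose contents circulate as two independently movable belts. It runs any circuit of $G$ gates, with arbitrary connectivity, in $\mathcal{O}(N+G\log N)$ pulses. With blockade pulses alone this is achieved on $(1/\log_2\varphi+\varepsilon)N+\mathcal{O}(1)\simeq(1.44+\varepsilon)N$ physical qubits for any fixed $\varepsilon>0$, where $\varphi$ is the golden ratio. We prove that no blockaded loop can do better than the coefficient $1/\log_2\varphi$. If each line may carry three frequencies, the same pulse count is reached with no auxiliary qubits. The pulse count is optimal up to a constant factor for polynomial-size circuits and any fixed finite set of pulses.
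\end{abstract}

\maketitle

\section{Introduction}
A superconducting processor with one drive line per qubit becomes harder to wire and to cool as it grows. Global control~\cite{Lloyd,Benjamin} replaces these lines with a few fields shared by the whole register. Recent proposals implement it through a blockade between neighboring sites, produced by Rydberg interactions~\cite{Cesa} or by always-on ZZ couplings~\cite{ladder,Riccardi}. The first of these designs needed $\mathcal{O}(N^2)$ physical qubits for $N$ computational qubits.

Cioni {\it et al.}~\cite{belt} lowered the count to $4N+1$ with a closed loop, the conveyor belt, which carries the data past a small zone where gates are applied. A variant with three values of the Rabi frequency needs $2N+1$ qubits~\cite{building,actuators}, the smallest count we know of in the blockade setting. Other resources allow for $N$ qubits: Ref.~\cite{ring} uses switchable exchange couplings and a locally controlled site, and Ref.~\cite{Hu} proves controllability of globally driven Ising chains with broken reflection symmetry. In the loops of Refs.~\cite{belt,building,ring} all the data take part in one rigid motion. We show below that this forces $\Omega(N)$ transport steps per gate for some circuits, however they are scheduled.

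In this work we improve the qubit count and the running time together, using the Hamiltonian of Ref.~\cite{belt} and the three Rabi frequencies of Ref.~\cite{building}. Let $\Nph$ be the number of physical qubits and $T$ the number of pulses needed to run an arbitrary circuit of $G$ one- and two-qubit gates. Let $F_j$ be the Fibonacci numbers ($F_1=F_2=1$) and $\varphi:=(1+\sqrt5)/2$. We prove the following.
\begin{enumerate}
\item[1)] With blockade pulses only, for every power of two $w\ge8$ and $q:=\lfloor\log_2F_{w-1}\rfloor$, one can achieve
\begin{equation}\label{main}
\Nph\le\frac{w}{q}N+6w,\quad T=\mathcal{O}\big(w^9(N+G\log N)\big).
\end{equation}
The coefficient $w/q$ equals $16/9$ for $w=16$ and $8/5$ for $w=32$, and it tends to $1/\log_2\varphi\simeq1.44$.
\item[2)] With three drive frequencies per line, one can achieve $\Nph=4\lceil N/4\rceil$ and $T=\mathcal{O}(N+G\log N)$.
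\item[3)] The coefficient $1/\log_2\varphi$ is optimal for a blockaded loop. The scaling $N+G\log N$ is optimal for polynomial-size circuits and a fixed finite set of pulses.
\end{enumerate}
Table~\ref{tab} compares these results with earlier loops.

Two observations lead to these gains. First, earlier blockade encodings keep the data qubits apart, whereas the blockade only forbids adjacent excitations. We pack data into the Fibonacci-dimensional space of allowed configurations~\cite{LK} and show how to transport it there. Second, one loop can host two belts that move independently. This permits a recursive schedule in the spirit of the classical two-tape simulations of Refs.~\cite{HS,PF} and of universal circuits~\cite{Valiant}, which is carried out here in place, with no spare tape. Transport by periodic layers of swaps goes back to Lloyd~\cite{Lloyd}.

\begin{table}[t]
\caption{\label{tab}Globally driven loops. The last column is the worst-case transport cost per gate, averaged over a circuit of at least $N/2$ gates. The lower bounds refer to compilation by transport to the gate zone (Appendix~\ref{app:lower}).}
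\begin{ruledtabular}
\begin{tabular}{llcc}
 & Control & $\Nph$ & Cost\\ \hline
Ref.~\cite{belt} & blockade & $4N+1$ & $\Omega(N)$\\
Ref.~\cite{building} & blockade & $2N+1$ & $\Omega(N)$\\
Ref.~\cite{ring} & switchable XY & $N$ & $\Omega(N)$\\
This work & blockade & $\simeq(1.44+\varepsilon)N$ & $\mathcal{O}_\varepsilon(\log N)$\\
This work & ZZ, three tones & $4\lceil N/4\rceil$ & $\mathcal{O}(\log N)$
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Model}\label{sec:model}
The device is a loop of $\Nph=4wm$ qubits, with $w=2^k$ and sites labeled modulo $\Nph$. Even sites belong to species $A$ and odd sites to species $B$. As in Ref.~\cite{belt}, the Hamiltonian is $\hat H_0+\hat H_{\rm drive}(t)$, with
\begin{align}
\hat H_0&:=\sum_{\chi=A,B}\sum_{i\in\chi}\frac{\hbar\omega_\chi}{2}\hat\sigma^{(z)}_i+\sum_i\frac{\hbar\zeta}{2}\hat\sigma^{(z)}_i\hat\sigma^{(z)}_{i+1},\\
\hat H_{\rm drive}(t)&:=\sum_{\chi=A,B}\sum_{i\in\chi}\hbar\lambda_i\Omega_\chi\sin(\omega_{{\rm d},\chi}t+\phi_\chi)\,\hat\sigma^{(y)}_i.\nonumber
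\end{align}
Here $\hat\sigma^{(z)}=|e\rangle\langle e|-|g\rangle\langle g|$. A {\it pulse} is a time window of bounded area in which one species is driven with constant parameters. The factors $\lambda_i\in\{1,2,4\}$ are set at fabrication and define {\it regular}, {\it crossed} and {\it double-crossed} qubits~\cite{building}.

We cut the loop into $4m$ {\it cells} of $w$ consecutive sites, starting at site $0$. Cells $0,1,2,3$ form the {\it gate zone}. The {\it color} of site $i$ is $i$ modulo 4. Let $d_0,\dots,d_{w-1}$ be a de Bruijn sequence~\cite{deBruijn}, i.e.~a cyclic binary string that contains every word of length $k$ exactly once. The Rabi pattern is as follows.
\begin{itemize}
\item Site $4j$ (color 0) is double-crossed if $d_{j\bmod w}=1$, and regular otherwise.
\item Sites of color 1 are double-crossed in the gate zone, and regular elsewhere.
\item Sites of colors 2 and 3 are crossed.
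\end{itemize}
There is no local control line and no qubit outside the loop.

\section{Dynamical features and global control}
\subsection{Effective blockade dynamics}
A qubit with $s\in\{0,1,2\}$ excited neighbors has transition frequency $\omega_\chi+2\zeta(s-1)$. We work in the interaction picture of $\hat H_0$, in the rotating-wave approximation and in the limit $|\zeta/\Omega_\chi|\gg1$, as in Refs.~\cite{ladder,belt,building}. A pulse at the $s$-th frequency, or {\it tone}, then rotates only the qubits with $s$ excited neighbors. For a set $\Xi$ of sites of one species we define
\begin{equation}\label{W}
\hat W^{(s)}_\Xi(\theta,\bm n):=\prod_{i\in\Xi}\Big[\openone-\hat P^{(s)}_{\langle i\rangle}+\hat{\mathbb R}_i(\theta,\bm n)\hat P^{(s)}_{\langle i\rangle}\Big],
\end{equation}
where $\hat P^{(s)}_{\langle i\rangle}$ projects onto $s$ excited neighbors and $\hat{\mathbb R}_i(\theta,\bm n):=e^{-i\theta\bm n\cdot\vec\sigma_i/2}$. A pulse of area $\theta$ applies the factor of Eq.~(\ref{W}) with angle $\lambda_i\theta$ to each site of the driven species. Its axis $\bm n$ lies in the $xy$ plane and is set by the phase. All our results are exact statements about these operators.

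{\it Blockade pulses} are those with $s=0$. They are the only ones used outside Appendix~\ref{app:alt}, and we drop their superscript. They preserve the span $\mathcal H_{\rm bl}$ of the {\it allowed} configurations, in which no two excitations are adjacent.

\subsection{Global control unitaries}
We call $\Xi$ {\it addressable at cost $c$} if, for every $\theta$ and every $\bm n$ in the $xy$ plane, some sequence of at most $c$ pulses acts on $\mathcal H_{\rm bl}$ as $\hat W_\Xi(\theta,\bm n)$. Other axes then follow from Euler's decomposition. The three Rabi classes of each species are addressable at cost $\mathcal{O}(1)$~\cite{building}, and hence so are the colors.

The blockade lets us pass addressability from a set to its neighbors. Let $\Xi$ consist of sites of one color, and let $\Gamma$ consist of sites of the next color. Define
\begin{equation}
\hat{\mathcal Z}:=\hat W_\Xi(2\pi,\bm x),\qquad\hat{\mathcal Z}':=\hat\Phi^\dagger\hat{\mathcal Z}\hat\Phi,
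\end{equation}
where $\hat\Phi$ is $\hat W(\pi,\bm x)$ applied to the whole color that precedes $\Xi$. In Appendix~\ref{app:pulses} we prove that, on $\mathcal H_{\rm bl}$,
\begin{equation}\label{shift}
\hat W_{\Gamma\cap(\Xi+1)}(\theta)=\hat W_\Gamma(\theta)\Big[\hat{\mathcal Z}\,\hat W_\Gamma(-\tfrac\theta4)\,\hat{\mathcal Z}'\,\hat W_\Gamma(-\tfrac\theta4)\Big]^2,
\end{equation}
with the same transverse axis in every rotation. The bracket is a decoupling sequence in the sense of Ref.~\cite{VKL}. The mirror image of Eq.~(\ref{shift}) gives $\Gamma\cap(\Xi-1)$ when $\Gamma$ has the preceding color.

Each use of Eq.~(\ref{shift}) multiplies the cost by a constant. The de Bruijn pattern identifies a position modulo $4w$ from only $\mathcal{O}(\log w)$ nearby sites, so the total cost stays polynomial. Specifically, Appendix~\ref{app:pulses} shows that {\it every residue class modulo $4w$, and every single site of the gate zone, is addressable at cost $\mathcal{O}(w^4)$}.

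\section{Information encoding and exchange operations}\label{sec:enc}
A cell is {\it well formed} if it holds an allowed word $z_1\cdots z_b$ of length $b:=w-3$, followed by $ggg$. Reading $g$ as 0 and $e$ as 1, we assign to the word the value
\begin{equation}\label{value}
V:=\sum_{j=1}^bz_jF_{j+1}.
\end{equation}
This is a bijection onto $\{0,\dots,F_{b+2}-1\}$~\cite{Zeckendorf}. The words with $V<2^q$ encode $q$ computational qubits, namely the binary digits of $V$. We need $\lceil N/q\rceil$ data cells and two {\it blank} cells, kept in the ground state as workspace. Rounding the total up to a multiple of four gives $4m<N/q+6$, which is the first part of Eq.~(\ref{main}). Since $F_{b+2}\ge\varphi^b$, we also have
\begin{equation}\label{rate}
q>(w-5)\log_2\varphi.
\end{equation}

Two adjacent words cannot be exchanged by ordinary site swaps, which would create forbidden configurations. In Appendix~\ref{app:exc} we instead carry one word through the other a symbol at a time, shielding the moving symbol with empty sites. This takes $\mathcal{O}(w^2)$ single-site operations. Applying them to residue classes gives, for $a=0,1,2,3$, a {\it swap layer} $\hat S_a$ that exchanges cells $4x+a$ and $4x+a+1$ for all $x$, at cost $\mathcal{O}(w^6)$. Applying them to single sites gives any permutation of the four cells of the gate zone, also at cost $\mathcal{O}(w^6)$.

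Consider now
\begin{equation}\label{moves}
\hat\Pi_{\rm I}:=\hat S_1\hat S_2\hat S_3\hat S_2\hat S_1\hat S_0,\quad
\hat\Pi_{\rm II}:=\hat S_3\hat S_0\hat S_1\hat S_0\hat S_3\hat S_2.
\end{equation}
The product $\hat S_1\hat S_2\hat S_3\hat S_2\hat S_1$ exchanges cells $4x+1$ and $4x+4$ and fixes the others. Therefore $\hat\Pi_{\rm I}$ moves the contents of cells $4x$ forward by four cells and those of cells $4x+1$ backward by four, while the rest stay in place. The operator $\hat\Pi_{\rm II}$ does the same to cells $4x+2$ and $4x+3$.

We call {\it slot} $x$ of belt I the pair of cell contents that $\hat\Pi_{\rm I}^x$ brings to cells $0,1$. Likewise, slot $y$ of belt II is the pair that $\hat\Pi_{\rm II}^y$ brings to cells $2,3$. The loop thus behaves as two cyclic belts of $m$ slots, each with one slot in the gate zone. A {\it move} is one application of $\hat\Pi_{\rm I}^{\pm1}$ or $\hat\Pi_{\rm II}^{\pm1}$. It advances one belt and leaves the other at rest.

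\section{Logical gates}\label{sec:gates}
A one- or two-qubit gate involves at most two data cells. Suppose that these and the two blank cells are in the gate zone. We spread the data over the blank space until each symbol is flanked by empty sites, so that the symbols behave as ordinary qubits. We then convert each word into the binary digits of its value, apply the gate, and reverse the conversion and the spreading. Appendix~\ref{app:gates} shows that this takes $\mathcal{O}(w^9)$ pulses and restores the blank cells. Executing a gate is thereby reduced to bringing at most four given cells into the gate zone.

\section{Universality with logarithmic overhead}\label{sec:univ}
A {\it window of size $r$} consists of a run of $r$ consecutive slots on each belt, such that each run has one of its ends in the gate zone. The whole loop is a window of size $m$, and the gate zone is a window of size 1.

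The basic step is a {\it halving}. If $r\ge2$ and at most $2r$ flagged cells lie in a window of size $r$, then $3(r-1)$ moves, interleaved with permutations of the gate zone, bring them into a window of size $\lceil r/2\rceil$. To see this, number the slots of each run from 1 to $r$, starting at the gate zone, and perform two sweeps.

In the first sweep we repeat the following rule. Permute the gate zone so that the slot of belt I holds as many flagged cells as possible. If the slot of belt II still holds a flagged cell, advance belt I. Otherwise advance belt II, or stop if it is already at slot $r$. Every slot left behind by belt I contains two flagged cells, and every slot left behind by belt II contains none. Belt I never has to pass slot $r$, since that would require $2r+1$ flagged cells. When the rule stops, all flagged cells are on belt I, which we advance to slot $r$. This sweep uses $2(r-1)$ moves.

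In the second sweep both belts run backward together, and we exchange their $j$-th slots for $j=r,\dots,\lceil r/2\rceil+1$. We then stop belt I at slot $\lceil r/2\rceil$ and belt II at slot $\lfloor r/2\rfloor+1$. This sweep uses $r-1$ moves. The flagged cells now lie in slots $1,\dots,\lceil r/2\rceil$ of belt I and $\lfloor r/2\rfloor+1,\dots,r$ of belt II, which form the required window.

We next share the cost of each halving among many gates. Let $L:=\lceil\log_2m\rceil$ and $r_\ell:=\lceil m/2^\ell\rceil$. For $0\le\ell<L$ define $\beta_\ell:=\max(1,2^{L-\ell-2})$. Since $2^{L-\ell-1}<r_\ell\le2^{L-\ell}$, we have
\begin{equation}
r_\ell/4\le\beta_\ell\le r_\ell/2.
\end{equation}
Cut the list of gates into consecutive {\it level-$\ell$ batches} of $\beta_\ell$ gates, the last one possibly shorter. The batches are nested because $\beta_{\ell+1}$ divides $\beta_\ell$. A level-$\ell$ batch involves at most $4\beta_\ell\le2r_\ell$ cells. If these lie in a window of size $r_\ell$, we process the batch in three steps.
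\begin{enumerate}
\item[a)] Flag its cells and halve the window to size $r_{\ell+1}$.
\item[b)] Process its level-$(\ell+1)$ batches in order. If $\ell=L-1$, the batch is a single gate whose cells are now in the gate zone, and we apply it.
\item[c)] Run step a) in reverse.
\end{enumerate}
By induction on $L-\ell$, this applies the gates of the batch in the right order and returns every cell and both belts to their previous positions. In particular, each sub-batch in step b) finds its cells in the window prepared by step a). The hypothesis holds trivially at $\ell=0$, so processing the level-0 batches in order runs the circuit. The flags depend only on the list of gates, and no measurement is involved.

Level $\ell$ uses at most $6r_\ell\lceil G/\beta_\ell\rceil\le24G+6r_\ell$ moves. Using $\sum_{\ell<L}r_\ell\le m+2^L\le3m$, the total obeys
\begin{equation}\label{count}
\#\,\text{moves}\le24\,G\lceil\log_2m\rceil+18\,m.
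\end{equation}
Each move is accompanied by at most one permutation of the gate zone, apart from $\mathcal{O}(G+1)$ further ones. Hence $T=\mathcal{O}\big(w^6(m+G\log m)+w^9G\big)$, which completes the proof of Eq.~(\ref{main}).

By Eq.~(\ref{rate}), a fixed $w=\mathcal{O}(1/\varepsilon)$ gives $\Nph\le(1/\log_2\varphi+\varepsilon)N+\mathcal{O}(1/\varepsilon)$ with $T=\mathcal{O}_\varepsilon(N+G\log N)$. The choice $w=\Theta(\log N)$ reaches the coefficient $1/\log_2\varphi$ asymptotically, at polylogarithmic cost per gate. The choice $w=\Theta(\sqrt N)$ gives $\Nph=N/\log_2\varphi+\mathcal{O}(\sqrt N)$ at polynomial cost.

The schedule uses only the four swap layers and the operations in the gate zone. With three tones, Appendix~\ref{app:alt} provides all of them at cost $\mathcal{O}(1)$ for cells made of a single qubit. This proves result 2).

\section{Optimality}
Three lower bounds are proved in Appendix~\ref{app:lower}. First, a loop driven only by blockade pulses can process $N$ qubits only if
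\begin{equation}\label{lbspace}
2^N\le\varphi^{\Nph}+1,
\end{equation}
even if every site is individually addressable. Attaching a bounded number of qubits to the loop, as in Ref.~\cite{belt}, changes the resulting bound on $\Nph$ by an additive constant.

Second, consider a loop with a fixed encoding in cells of bounded size, driven by pulses from a finite set that does not grow with $N$. For any $G$ polynomial in $N$, some circuit of at most $G$ gates from a standard finite gate set requires $\Omega(N+G\log N)$ pulses. For fixed $w$ and a finite gate set our constructions do use such a set of pulses, so they attain this bound up to a constant factor.

Third, the speed-up cannot be obtained by rescheduling a single conveyor belt. If transport consists of two alternating swap layers and gates act on three adjacent sites, some circuit of $N/2$ gates requires at least $N^2/16-1$ layers.

\section{Discussion}
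The twin-belt loop improves on the conveyor belts of Refs.~\cite{belt,building} in both space and time, under the same dynamical assumptions. Its three-tone version matches the qubit count of Ref.~\cite{ring}, needs no switchable coupling or local line, and lowers the routing cost per gate from linear to logarithmic. As an illustration, take $N=2^{20}$ and $G=N/2$. Equation~(\ref{count}) then allows fewer than $2.7\times10^3$ swap layers per gate, not counting operations in the gate zone. A single belt can require about $1.3\times10^5$.

These results have limits. The logarithmic cost is an average over the circuit, and the schedule must know in advance which qubits each gate acts on. The factor $w^9$ has not been optimized and is large, so the dense encoding is at present of asymptotic interest. The two designs of Appendix~\ref{app:alt} are free of this factor. Like Ref.~\cite{building}, and unlike Refs.~\cite{belt,ring}, we need an extensive number of qubits with modified Rabi frequency. The bound~(\ref{lbspace}) concerns loops, and it does not cover extensively branched graphs.

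Finally, we have not analyzed finite blockade strength, disorder or decoherence. Optimized pulses~\cite{Aiudi} and error correction~\cite{ring,PHP} have been studied for other processors with few controls. Combining them with the present schedule, in which a qubit may idle for a long time, is an open problem.

\appendix

\section{Pulse constructions for global control}\label{app:pulses}
\subsection{Rabi classes}
We recall the echo argument of Refs.~\cite{ladder,building}, which holds for any tone. Represent a pulse by the rotations it induces on the three classes, $U(\theta,\bm n)=(\mathbb R(\theta),\mathbb R(2\theta),\mathbb R(4\theta))$. Take a transverse axis $\bm m\perp\bm n$. Conjugation by $\mathbb R(\pi,\bm m)$ inverts rotations about $\bm n$, while $\mathbb R(2\pi,\bm m)=-\openone$. Hence
\begin{align}
U'(\theta,\bm n)&:=U(-\pi,\bm m)U(\theta,\bm n)U(\pi,\bm m)U(\theta,\bm n)\nonumber\\
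&=(\openone,\mathbb R(4\theta),\mathbb R(8\theta)).
\end{align}
The same echo applied to $U'$, with $\pi/4$ in place of $\pi$, gives $(\openone,\openone,\mathbb R(16\theta))$. Products of the three families isolate each class.

\subsection{Proof of Eq.~(\ref{shift})}
Let $\hat p_i:=|g\rangle\langle g|_i$. Then $\hat{\mathcal Z}=\prod_{i\in\Xi}(\openone-2\hat p_{i-1}\hat p_{i+1})$. The operator $\hat\Phi$ flips site $i-1$ when sites $i-2$ and $i$ are empty. Thus $\hat{\mathcal Z}'$ has the same form as $\hat{\mathcal Z}$, with $p_{i-1}$ replaced by $p_{i-1}\oplus p_{i-2}p_i$.

Fix an allowed configuration of all sites whose color differs from that of $\Gamma$. The operators $\hat{\mathcal Z}$, $\hat{\mathcal Z}'$ and $\hat W_\Gamma$ preserve it, and each acts as a tensor product on the remaining sites. On a site outside $\Xi+1$, both $\hat{\mathcal Z}$ and $\hat{\mathcal Z}'$ are trivial and the five rotations add up to zero.

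On a site $i+1$ with $i\in\Xi$, they act as $(\hat\sigma^{(z)})^a$ and $(\hat\sigma^{(z)})^{a'}$, where $a=p_{i-1}$ and $a'=p_{i-1}\oplus p_{i-2}p_i$. If this site is blocked or lies outside $\Gamma$, it is not rotated and these factors cancel in pairs. Otherwise $p_i=1$. Now $a=0$ means that site $i-1$ is excited, which forces $p_{i-2}=1$ and hence $a'=1$. So $a$ and $a'$ are not both zero. Since $\hat\sigma^{(z)}$ inverts transverse rotations, the squared bracket is a rotation by
\begin{equation}
-\tfrac\theta4\big[1+(-1)^a\big]\big[1+(-1)^{a'}\big]=0.
\end{equation}
Only the leading factor $\hat W_\Gamma(\theta)$ survives on this site, which proves Eq.~(\ref{shift}). If $\Xi$ and $\Gamma$ have costs $c_\Xi$ and $c_\Gamma$, the new set has cost $4c_\Xi+5c_\Gamma+\mathcal{O}(1)$.

\subsection{Residue classes and single sites}
Let the {\it type} of a site be its color, together with its Rabi class if the color is 0. Types have period $4w$, and the set $\mathcal T_j$ of sites with the same type as $j$ has cost $\mathcal{O}(1)$. Fix $j$ and define
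\begin{equation}
\Xi_{2k}:=\mathcal T_{j-2k},\qquad\Xi_u:=\mathcal T_{j-u}\cap(\Xi_{u+1}+1).
\end{equation}
By Eq.~(\ref{shift}), $\Xi_1$ has cost $\mathcal{O}(4^{2k})=\mathcal{O}(w^4)$. The mirror recursion gives, at the same cost, the set $\Gamma$ of sites $j'$ such that $j'+u$ and $j+u$ have the same type for $u=0,\dots,2k$.

The set $\Gamma\cap(\Xi_1+1)$ therefore has cost $\mathcal{O}(w^4)$. It consists of the sites whose pattern of types agrees with that around $j$ up to distance $2k$ on both sides. This range contains at least $k$ consecutive sites of color 0, and these spell a word that occurs once per period. The set is thus exactly the residue class of $j$ modulo $4w$.

The double-crossed $B$ qubits form the set $\{1,5,\dots,4w-3\}$. Shifting it by $\pm1$ and intersecting with a residue class isolates any even site of the gate zone. One further shift isolates any odd site. Both have cost $\mathcal{O}(w^4)$.

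\section{Characterizing the exchange operators}\label{app:exc}
\subsection{Elementary operations}
Let $\hat Y_i(\alpha):=\hat W_{\{i\}}(2\alpha,-\bm y)$. On an unblocked site it maps $|g\rangle$ to $\cos\alpha|g\rangle+\sin\alpha|e\rangle$ and $|e\rangle$ to $\cos\alpha|e\rangle-\sin\alpha|g\rangle$. Define
\begin{equation}
\hat M_i:=\hat Y_i(\tfrac\pi2)\hat Y_{i+1}(\tfrac\pi4)\hat Y_i(\pi)\hat Y_{i+1}(-\tfrac\pi4)\hat Y_i(\tfrac\pi2).
\end{equation}
If site $i-1$ is excited, the $\hat Y_i$ are trivial and the other two factors cancel. If site $i+2$ is excited, $\hat M_i$ reduces to $\hat Y_i(2\pi)=\openone$. If both are empty, the five factors act on sites $i,i+1$ as
\begin{align}
|gg\rangle&\to|eg\rangle\to|eg\rangle\to-|eg\rangle\to-|eg\rangle\to|gg\rangle,\nonumber\\
|eg\rangle&\to-|gg\rangle\to\tfrac{|ge\rangle-|gg\rangle}{\sqrt2}\to\tfrac{|ge\rangle+|gg\rangle}{\sqrt2}\to|ge\rangle\to|ge\rangle.\nonumber
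\end{align}
Thus $\hat M_i$ moves the symbol at $i$ to an empty site $i+1$ with no phase, provided that the initial and final configurations are both allowed. Its inverse moves a symbol to the left under the same condition. We call either operation a {\it hop}. A whole word can be shifted into adjacent empty space by hopping its symbols in turn, leading symbol first.

If sites $i-1$, $i+1$ and $i+3$ are empty, then $\hat W_{\{i\}}$ and $\hat W_{\{i+2\}}$ are unconditional rotations, and $\hat W_{\{i+1\}}(2\pi,\bm x)=\openone-2\hat p_i\hat p_{i+2}$ is a controlled-$Z$ gate. Any {\it mediated gate} on sites $i$ and $i+2$, a swap in particular, then takes $\mathcal{O}(1)$ operations up to a global phase~\cite{NC}.

\subsection{Exchange of two cells}
For symbols $y,c\in\{g,e\}$, consider the steps
\begin{equation}\label{pass}
y\,ggcg\to gygcg\to gcgyg\to gcggy\to ggcg\,y.
\end{equation}
The second step is a mediated swap and the others are hops. Starting from an allowed configuration, all steps are legitimate as long as $y$ and the symbol that follows these five sites are not both $e$. Consequently the {\it packet} $ggcg$ can travel leftward through any string that is allowed once the packet is deleted.

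Two adjacent well-formed cells read $u\,g^3\,v\,g^3$. Shift $v$ two sites and $u$ one site to the right. This gives the case $j=1$ of the configuration
\begin{equation}\label{stage}
v_1\cdots v_{j-1}\;g\,u\,g^4\;v_j\cdots v_b\;g.
\end{equation}
We go from $j$ to $j+1$ as follows.
\begin{enumerate}
\item[i)] Hop $v_j$ to the left. The middle of the string now reads $(g\,u\,g)(gg\,v_j\,g)$.
\item[ii)] Pass the packet through $g\,u\,g$ with Eq.~(\ref{pass}). This is legitimate because $g\,u\,g\,v_{j+1}\cdots v_b\,g$ is allowed. The middle becomes $gg\,v_j\,gg\,u\,g$.
\item[iii)] Hop $v_j$ twice to the left, next to $v_{j-1}$. This is legitimate because $v$ is allowed.
\item[iv)] Shift $u$ three sites to the left.
\end{enumerate}
After $b$ rounds the string is $v\,g\,u\,g^5$, and shifting $u$ two sites to the right gives $v\,g^3\,u\,g^3$.

The sequence has $\mathcal{O}(w^2)$ operations. Neither the sequence nor its overall phase depends on $u$ and $v$, so by linearity it exchanges arbitrary entangled states of the two cells. The last site of the pair and the site preceding the pair are never driven and remain empty. Copies of the sequence on different pairs therefore do not interfere, and running it on residue classes modulo $4w$ gives $\hat S_a$.

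\section{Gates on encoded qubits}\label{app:gates}
Permute the gate zone so that the two blank cells come last. For $i=2w-1,\dots,1$, in this order, hop the symbol at site $i$ to site $2i$. Its path is empty, and the symbols already placed are at sites $2i+2$ and beyond, so every hop is legitimate. After these $\mathcal{O}(w^2)$ hops all odd sites of the zone are empty, as is site $-1$. The even sites then form a line of $2w$ qubits with arbitrary mediated gates between neighbors. Six of them come from the padding and are in the state $|g\rangle$.

Each word is converted to binary in place, starting from one padding qubit as a register. Let $V_j$ be the sum of the first $j$ terms of Eq.~(\ref{value}). Before step $j$, the register has $j$ qubits and holds $V_{j-1}<F_{j+1}$. Add $F_{j+1}$ to it, controlled by $z_j$. There is no overflow, since $V_j<F_{j+2}\le2^j$. Now $z_j=1$ exactly when $V_j\ge F_{j+1}$, so flipping $z_j$ under this condition resets it to 0. Append it to the register as the new leading bit.

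Adding a constant amounts to at most $j$ additions of powers of two, each a cascade of at most $j$ multiply controlled NOT gates. Comparing with a constant takes $\mathcal{O}(j)$ such gates. Given one idle qubit, a NOT with $\mathcal{O}(w)$ controls decomposes exactly into $\mathcal{O}(w)$ two-qubit gates~\cite{Barenco}, and each of these needs $\mathcal{O}(w)$ gates between neighbors. The $b$ steps thus take $\mathcal{O}(w^5)$ mediated gates.

The logical gate acts on the $q$ lowest bits of the registers. It preserves the condition $V<2^q$, so reversing the conversion, the spreading and the permutation yields well-formed cells and restores the blank ones. At $\mathcal{O}(w^4)$ pulses per operation, the total is $\mathcal{O}(w^9)$.

\section{Lower bounds}\label{app:lower}
\subsection{Number of qubits}
Let $\mathcal C$ be a code space of dimension $2^N$, not necessarily inside $\mathcal H_{\rm bl}$. Universality implies that the pulse sequences preserving $\mathcal C$ act irreducibly on it. A blockade pulse never creates or destroys an $ee$ bond. It therefore commutes with the projector $\hat E$ onto the configurations that have a given set of such bonds.

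Choose the set so that $\hat E\mathcal C\ne0$. The kernel of $\hat E$ in $\mathcal C$ is an invariant proper subspace, hence zero, and so $2^N\le{\rm rank}\,\hat E$. Erasing the excitations on the given bonds maps these configurations injectively to allowed ones. The transfer matrix $\big(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\big)$ shows that a loop has $\varphi^{\Nph}+(-\varphi)^{-\Nph}$ allowed configurations, which proves Eq.~(\ref{lbspace}). Each qubit attached to the loop at most doubles the rank.

\subsection{Number of pulses}
A pulse of any tone is a product of commuting three-site gates, so it extends the support of an observable by at most two sites on each side. Entangling two cells at distance $\Omega(N)$ thus requires $\Omega(N)$ pulses.

For the other term we use a standard counting argument. Let $G\le N^\kappa$ with $\kappa$ a fixed integer. A multiply controlled $Z$ gate on $\kappa+1$ qubits takes a bounded number of Clifford and $\pi/8$ gates, borrowing idle qubits~\cite{Barenco,NC}. A circuit of $G$ gates can therefore apply any set of $G'=\Theta(G)$ of them. The number of such sets is at least
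\begin{equation}
\left[\frac1{G'}\binom N{\kappa+1}\right]^{G'}=N^{\Omega(G)}.
\end{equation}
Different sets correspond to different Boolean polynomials, all vanishing at the input $0$. Any two of the resulting unitaries thus map some state $(|0\rangle+|x\rangle)/\sqrt2$ to orthogonal states, and no pulse sequence approximates both with trace-distance error below $1/2$. With $K\ge2$ available pulses there are fewer than $K^{T+1}$ sequences of length at most $T$. Hence $T=\Omega(G\log N/\log K)$. This argument does not apply to pulses with arbitrary real parameters.

\subsection{A single belt}
The argument is an entanglement version of the crossing bound for one-tape machines~\cite{Hennie}. The even and odd swap layers on a loop of $N$ qubits generate a dihedral group of order $N$. Its elements can be labeled by a belt position $t$ modulo $N$, which each layer changes by $\pm1$.

Follow each qubit through the swaps, and let $c_t$ be the one at the central site of the gate zone at position $t$. The $c_t$ run over all $N$ qubits. One layer in either direction brings a neighbor of the central site to the center, so the zone holds $c_{t-1},c_t,c_{t+1}$. All gates therefore act on three consecutive vertices of the fixed cycle $(c_t)$.

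Consider the $N/2$ gates that turn the ground state into Bell pairs between antipodal vertices of this cycle. Both layers are symmetries of the cycle, so this target does not depend on where the belt stops. Each of the $N/2$ cuts of the cycle into equal arcs must end with $N/2$ bits of entanglement entropy, for a total of $N^2/4$. The gates applied between two successive layers straddle at most two cuts. In each case a single qubit lies on one side, so the entropy of the cut grows by at most two bits. At least $N^2/16-1$ layers are therefore needed. A zone of any bounded number of adjacent sites changes only the constant.

\section{Initialization and read-out}
The state with all sites in $|g\rangle$ is well formed and encodes the logical zero state, so no initialization line is required. Measuring the sites in the energy basis and evaluating Eq.~(\ref{value}) gives a logical measurement in the computational basis. A single nondestructive detector on an even site of the gate zone also suffices, since a measurement can be scheduled like a one-qubit gate and performed on the decoded qubit of Appendix~\ref{app:gates}. As in Ref.~\cite{belt}, read-out hardware is not included in $\Nph$.

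\section{Alternative designs}\label{app:alt}
\subsection{Three tones and no auxiliary qubits}
Take the layout of Sec.~\ref{sec:model} with $w=1$ and all sites of color 0 regular. Site 1 is then the only double-crossed qubit, and every site holds a computational qubit. Pulses selective in the state of the neighbors are the resource used in Refs.~\cite{Lloyd,Benjamin}. By the echo of Appendix~\ref{app:pulses}, $\hat W^{(s)}_\Xi$ has cost $\mathcal{O}(1)$ for every $s$ when $\Xi$ is a color or $\Xi=\{1\}$.

The product $\prod_s\hat W^{(s)}_\Xi(\theta,\bm n)$ is an unconditional rotation of $\Xi$. Moreover,
\begin{multline}
\hat W^{(0)}_\Xi(-4\alpha,\bm z)\,\hat W^{(2)}_\Xi(4\alpha,\bm z)\\
=\prod_{i\in\Xi}\exp\big[-i\alpha\,\hat\sigma^{(z)}_i\big(\hat\sigma^{(z)}_{i-1}+\hat\sigma^{(z)}_{i+1}\big)\big].
\end{multline}
Conjugating by an unconditional flip of the color of $i-1$ reverses the sign of $\hat\sigma^{(z)}_{i-1}$ only. The product of the two versions is $\prod_{i\in\Xi}\exp[-2i\alpha\,\hat\sigma^{(z)}_i\hat\sigma^{(z)}_{i+1}]$.

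For $\Xi$ equal to color $a$, rotations of the two colors involved turn this into $xx$ and $yy$ couplings as well. Since a swap is proportional to $e^{-i\pi\vec\sigma_i\cdot\vec\sigma_{i+1}/4}$, we obtain $\hat S_a$. For $\Xi=\{1\}$ we obtain arbitrary rotations of site 1 and an entangling gate on sites $1,2$ alone. The layers $\hat S_0,\hat S_1,\hat S_2$ generate all permutations of the gate zone, so conjugating by them gives every one- and two-qubit gate in the zone and leaves the other sites unchanged. All these operations cost $\mathcal{O}(1)$, and Sec.~\ref{sec:univ} applies with $m=\lceil N/4\rceil$.

\subsection{Blockade pulses on $2N$ qubits}
The logarithmic schedule is also available with blockade pulses and small constants, at essentially the qubit count of Ref.~\cite{building}. Let $N$ be a multiple of four. Store the data on the $B$ sites, labeled $j=0,\dots,N-1$, and keep the $A$ sites empty. The $A$ site between $j$ and $j+1$ is regular for even $j$ and crossed for odd $j$. The $B$ site $j$ is double-crossed for $j=1$, crossed for the other $j\equiv1\pmod4$, and regular otherwise.

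Rotations of the $B$ classes are now unconditional. A $2\pi$ rotation of one $A$ class gives controlled-$Z$ gates $\hat C_{\rm even}$ or $\hat C_{\rm odd}$ on alternate bonds. Let $\Xi$ be the set of all $j\equiv1\pmod4$, or the set $\{1\}$. Conjugating an $x$ rotation of $\Xi$ by $\hat C_{\rm even}$ gives $\prod_{j\in\Xi}\exp[-i\theta\,\hat\sigma^{(z)}_{j-1}\hat\sigma^{(x)}_j/2]$, and $\hat C_{\rm odd}$ gives the analogous gate with $j+1$. Combined with rotations of the classes, the first choice of $\Xi$ yields $\hat S_0$ and $\hat S_1$.

Three repetitions of $\hat C_{\rm even}$, each with a Hadamard gate on all data qubits, swap every even bond and so give $\hat S_0\hat S_2$. In the same way $\hat C_{\rm odd}$ gives $\hat S_1\hat S_3$. All four layers are thus available, and $\Xi=\{1\}$ supplies the gates in the zone as above. Hence $\Nph=2N$ and $T=\mathcal{O}(N+G\log N)$.

\end{document}
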